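\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Malliavin smoothness of H\"older and $BV$ functionals of a L\'evy process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laukkarinen related the Malliavin smoothness of $f(X_1)$ to the small jumps of the pure jump
L\'evy process $X$, for bounded H\"older functions $f$ and for functions of bounded variation.
We give a short proof of her result. Sufficiency comes from a moving average of $f$, and
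necessity from Mecke's formula and Chebyshev's inequality. The proof needs weaker assumptions
than the original one and yields the exact condition on the L\'evy measure for fractional
smoothness.
\smallskip

\noindent Keywords: L\'evy process, Malliavin calculus, real interpolation, Mecke formula\\
AMS2020 Subject Classification: 60G51, 60H07
\end{abstract}

\section{Introduction}

Let $X$ be a pure jump L\'evy process with L\'evy measure $\nu$, let $\DD$ be its Malliavin
Sobolev space, and let $\BB^\theta_q:=(L_2(\PP),\DD)_{\theta,q}$ be the real interpolation
spaces which measure fractional smoothness. Whether $f(X_1)$ belongs to these spaces depends on
how rough $f$ is and on how many small jumps $X$ has. We measure the latter by
\[
 m_\xi:=\int_\RR(|x|^\xi\wedge1)\,\nu(\ud x)\quad\text{and}\quad
 w_\xi:=\sup_{0<r\le1}r^\xi\,\nu(|x|>r),\qquad \xi>0.
\]
Markov's inequality and the identity $m_\xi=\xi\int_0^1r^{\xi-1}\nu(|x|>r)\,\ud r$ show that
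\begin{equation}\label{eq:mw}
 m_\xi<\infty\ \Longrightarrow\ w_\xi<\infty\ \Longrightarrow\
 m_{\xi+\varepsilon}<\infty\ \text{ for all }\varepsilon>0.
\end{equation}

The main result of Laukkarinen \cite[Theorems 3, 5, 6 and 7]{L} concerns two classes
$\mathcal C$ of functions: the bounded H\"older functions $C_b^\alpha$, and the normalized
functions of bounded variation $NBV$, for which we put $\alpha=1/2$. Under assumptions on
densities, recalled in Section~\ref{sec:density}, it says that
\[
 f(X_1)\in\DD\text{ for all }f\in\mathcal C\quad\Longleftrightarrow\quad m_{2\alpha}<\infty,
\]
and, for $0<\alpha\le\theta<1$ and $\varepsilon>0$, that
\[
 m_{2\alpha/\theta}<\infty\ \Longrightarrow\
 f(X_1)\in\BB^\theta_\infty\text{ for all }f\in\mathcal C\ \Longrightarrow\
 m_{2\alpha/\theta+\varepsilon}<\infty.
\]
The sufficient conditions come with norm estimates, and the necessary conditions are forced by
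a single explicit function in each class.

We prove all of this in Theorems \ref{th:H1}, \ref{th:H2}, \ref{th:BV1} and \ref{th:BV2}, with
the same test functions and with the same or smaller constants. In the fractional case the
argument gives
\[
 f(X_1)\in\BB^\theta_\infty\text{ for all }f\in\mathcal C
 \quad\Longleftrightarrow\quad w_{2\alpha/\theta}<\infty,
\]
which contains both implications above by \eqref{eq:mw}. The proof is simpler than that of
\cite{L}, the only earlier one we know, in three places.

\begin{itemize}
\item \emph{Necessity.} The proof in \cite{L} describes $\BB^\theta_q$ by conditional
expectations, using the form of the chaos kernels of $f(X_1)$ and an interpolation theorem of
S.~Geiss and Hujo \cite{GH}. It then symmetrizes $X$ and applies the small time laws of
Blumenthal and Getoor \cite{BG} and an integral test of Khintchine \cite{Kh}. We use none of
these results. Lemma~\ref{lem:key} bounds the $K$-functional from below directly, by adding
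one jump to the process. Only the law of $X_1$ enters, so no assumption on $X_t$ for $t<1$ is
needed.

\item \emph{Sufficiency.} In \cite{L} the H\"older case rests on the reiteration theorem and on
the description of $C_b^\alpha$ as an interpolation space. The $BV$ case uses a kernel adapted
to $\theta$, and stable processes at the critical index require a third argument. Here one
moving average covers all three (Lemma~\ref{lem:average}).

\item \emph{The H\"older test function.} Its roughness is read off from one Fourier coefficient
(Lemma~\ref{lem:takagi}).
\end{itemize}

From stochastic analysis we quote only two standard identities, \eqref{eq:norm} and
\eqref{eq:mecke} below. The closest predecessor of Lemma~\ref{lem:key} is Laukkarinen's note
\cite{Lnote}. It points out the relevance of Mecke's formula, and it estimates the
$K$-functional by truncating the number of jumps, for variables which depend only on the jumps
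in a fixed set of finite intensity. We let that set vary with the argument of the
$K$-functional, and the variable may depend on all jumps. Estimating a $K$-functional by moving
averages (Steklov means) is classical, see \cite[Chapter 5]{BS}, and so is the Fourier
expansion of functions of Takagi type, see \cite{AK}. The first order statements are deduced
from \eqref{eq:normf} as in \cite{L}.

\subsection{Motivation}

The parameter $\theta$ governs the rate at which the stochastic integral associated with
$f(X_1)$ can be approximated in discrete time; see \cite{GH} for the Brownian motion and
C.~Geiss, S.~Geiss and Laukkarinen \cite{GGL} for L\'evy processes. Related gradient estimates
for H\"older functionals are due to S.~Geiss and Nguyen \cite{GN}. The condition $w_\xi<\infty$
serves as a hypothesis in the approximation results of Nguyen \cite{Ng}, so it is of interest
that it characterizes fractional smoothness.

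\section{Preliminaries}

Let $N$ be the Poisson random measure of the jumps of $X$ on $(0,\infty)\times\RR$, with
intensity $\mu(\ud s,\ud x)=\ud s\,\nu(\ud x)$. The underlying $\sigma$-algebra is the
completion of the one generated by $N$. Almost surely,
\begin{equation}\label{eq:X1}
 X_1=\lim_{n\to\infty}\bigg(\int_{(0,1]\times\{|x|>1/n\}}x\,N(\ud s,\ud x)
 -\int_{\{1/n<|x|\le1\}}x\,\nu(\ud x)\bigg).
\end{equation}
We write $\|\cdot\|_2$ for the norm of $L_2(\PP)$. For a bounded Borel function $f$ we put
$\|f\|_\infty=\sup|f|$ and $\osc f=\sup f-\inf f$.

\subsection{The Malliavin Sobolev space and Mecke's formula}

The space $\DD$ consists of the $G\in L_2(\PP)$ with
$\|G\|_{\DD}^2:=\sum_{n\ge0}(n+1)\|G_n\|_2^2<\infty$, where $G_n$ is the projection of $G$ onto
the $n$th It\^o chaos. Write $G=g(N)$ with $g$ measurable, and let
\[
 D_zG:=g(N+\delta_z)-g(N),\qquad z\in(0,\infty)\times\RR,
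\]
be the effect of one additional jump. For every $G\in L_2(\PP)$,
\begin{equation}\label{eq:norm}
 \|G\|_{\DD}^2=\|G\|_2^2+\int\|D_zG\|_2^2\,\mu(\ud z),
\end{equation}
where both sides may be infinite (\cite[Theorem 5.1]{Last}; see also \cite{LP,SUV}). Mecke's
formula (\cite{Mecke}, \cite[Section 1]{Last}) gives
\begin{equation}\label{eq:mecke}
 \int_A\EE[h(N+\delta_z)]\,\mu(\ud z)=\EE[h(N)N(A)]
\end{equation}
for Borel sets $A$ and measurable $h\ge0$. In particular, $DG$ is independent of the choice of
$g$ up to a $\mu\otimes\PP$-null set.

By \eqref{eq:X1} we have $D_{(s,x)}f(X_1)=(f(X_1+x)-f(X_1))\one_{(0,1]}(s)$, so that
\begin{equation}\label{eq:normf}
 \|f(X_1)\|_{\DD}^2=\|f(X_1)\|_2^2+\int_\RR\|f(X_1+x)-f(X_1)\|_2^2\,\nu(\ud x).
\end{equation}

\subsection{Interpolation spaces}

For $F\in L_2(\PP)$ and $t>0$ let
\[
 K(F,t):=\inf\{\|F-G\|_2+t\|G\|_{\DD}:G\in\DD\}.
\]
Given $\theta\in(0,1)$ and $q\in[1,\infty]$, the norm of $F$ in the Banach space $\BB^\theta_q$
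is the norm of $t^{-\theta}K(F,t)$ in $L_q((0,\infty),\ud t/t)$. The function $K(F,\cdot)$ is
nondecreasing and at most $\|F\|_2$. Hence
\begin{equation}\label{eq:order}
 \BB^{\theta'}_\infty\subseteq\BB^\theta_q\subseteq\BB^\theta_\infty
 \qquad\text{for }\theta<\theta'<1,
\end{equation}
and $t^{-\theta}K(F,t)\to0$ as $t\to0$ if $F\in\BB^\theta_q$ with $q<\infty$. For the last two
claims, integrate over $[t,2t]$.

\subsection{Assumptions on the density and on increments}\label{sec:density}

As in \cite{L}, some statements use one of the following assumptions.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The law of $X_1$ has a density $p_1$ with $\|p_1\|_\infty<\infty$.
\item\label{A2} The law of $X_1$ has a density $p_1$ with $p_1\ge c>0$ on an interval $[a,b]$,
$a<b$.
\end{enumerate}
The fractional necessary conditions in \cite{L} assume more, namely a lower bound as in
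\ref{A2} for the densities of all $X_t$, $t\in[t_0,1]$, with some $t_0<1$.

These assumptions serve only to verify one of two estimates for a bounded Borel function $f$
and an exponent $\alpha\in(0,1)$:
\begin{align}
 \|f(X_1+y+x)-f(X_1+y)\|_2&\le H|x|^\alpha &&\text{for all }x,y\in\RR,\tag{U}\label{U}\\
 \|f(X_1+x)-f(X_1)\|_2&\ge c_0|x|^\alpha &&\text{for all }|x|\le\rho,\tag{L}\label{Low}
\end{align}
with constants $H\ge0$ and $c_0,\rho>0$. Inserting them into \eqref{eq:normf}, we see that
\begin{align}
 \eqref{U}&\ \Longrightarrow\
 \|f(X_1)\|_{\DD}^2\le\|f\|_\infty^2+(H\vee\osc f)^2m_{2\alpha},\label{eq:firstU}\\
 \eqref{Low}\text{ and }f(X_1)\in\DD&\ \Longrightarrow\ m_{2\alpha}<\infty.\label{eq:firstL}
\end{align}

\section{H\"older continuous functions}

Let $\alpha\in(0,1)$ and $\|f\|_{C^\alpha}:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$. The space
$C_b^\alpha$ has the norm $\|f\|_{C_b^\alpha}:=\|f\|_\infty+\|f\|_{C^\alpha}$. Every
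$f\in C_b^\alpha$ satisfies \eqref{U} with
\begin{equation}\label{eq:HU}
 H=\|f\|_{C^\alpha},\qquad H\vee\osc f\le2\|f\|_{C_b^\alpha}.
\end{equation}
The test functions of \cite{L} are
\[
 g^{\alpha,\ell}(y):=\sum_{n=\ell}^\infty2^{-\alpha n}\varphi(2^ny),\qquad
 \varphi(y):=\operatorname{dist}(y,\ZZ),\quad\ell=0,1,2,\ldots
\]

\subsection{First order smoothness}

\begin{thm}\label{th:H1}
Let $0<\alpha<1$.
\begin{enumerate}[label=(\alph*)]
\item If $m_{2\alpha}<\infty$, then every $f\in C_b^\alpha$ satisfies $f(X_1)\in\DD$, with
\[
 \|f(X_1)\|_{\DD}^2\le(1+4m_{2\alpha})\|f\|_{C_b^\alpha}^2.
\]
\item Suppose \ref{A2} and let $2^{-\ell}\le b-a$. If $g^{\alpha,\ell}(X_1)\in\DD$, then
$m_{2\alpha}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), combine \eqref{eq:firstU} and \eqref{eq:HU}. For (b), combine \eqref{eq:firstL} and
the next lemma.
\end{proof}

\begin{lem}\label{lem:takagi}
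The function $g=g^{\alpha,\ell}$ belongs to $C_b^\alpha$, and for every interval $I$ of length
$2^{-\ell}$,
\[
 2^\ell\int_I|g(y+x)-g(y)|^2\,\ud y\ge\pi^{-4}|x|^{2\alpha}\qquad\text{for }|x|\le2^{-\ell-1}.
\]
In particular, $g$ satisfies \eqref{Low} if \ref{A2} holds and $2^{-\ell}\le b-a$.
\end{lem}

\begin{proof}
The series converges uniformly, so $g$ is bounded. Let $x\neq0$. Splitting the following sum
where $2^n|x|$ passes $1$, we get
\[
 |g(y+x)-g(y)|\le\sum_{n\in\ZZ}2^{-\alpha n}(2^n|x|\wedge1)
 \le\Big(\frac1{1-2^{\alpha-1}}+\frac1{1-2^{-\alpha}}\Big)|x|^\alpha.
\]
For $k\ne0$ we have
$\hat\varphi(k):=\int_0^1\varphi(y)e^{-2\pi iky}\ud y=((-1)^k-1)/(2\pi^2k^2)$. The nonzero
frequencies of $\varphi(2^j\,\cdot)$ are therefore odd multiples of $2^j$, and so
$\hat g(2^n)=-\pi^{-2}2^{-\alpha n}$ for $n\ge\ell$. If $|x|\le2^{-\ell-1}$, choose $n\ge\ell$
with $1/4<2^n|x|\le1/2$. Since $g$ has period $2^{-\ell}$, the left-hand side in the lemma
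equals
\[
 \int_0^1|g(y+x)-g(y)|^2\,\ud y\ge|e^{2\pi i2^nx}-1|^2\,|\hat g(2^n)|^2
 \ge2\pi^{-4}2^{-2\alpha n}\ge\pi^{-4}|x|^{2\alpha}.\qedhere
\]
\end{proof}

\begin{rmk}
Parts (a) and (b) of \cite[Theorem 3]{L} are variants for unbounded $f$ with
$\|f\|_{C^\alpha}<\infty$ and $F=f(X_1)\in L_2(\PP)$. The first is the bound
$\|F\|_{\DD}^2\le\|F\|_2^2+\|f\|_{C^\alpha}^2\int|x|^{2\alpha}\nu(\ud x)$, which is immediate
from \eqref{eq:normf}. The second gives $F\in\DD$ if $m_{2\alpha}$ and $\EE[F^2N(A)]$ are
finite, where $A=(0,1]\times\{|x|>1\}$. Indeed, using $(u-v)^2\le2u^2+2v^2$ and
\eqref{eq:mecke} for $|x|>1$ in \eqref{eq:normf}, we obtain
\[
 \|F\|_{\DD}^2\le\|F\|_2^2+\|f\|_{C^\alpha}^2m_{2\alpha}+2\EE[F^2N(A)]+2\mu(A)\|F\|_2^2.
\]
The two factors $2$ are absent in \cite[Theorem 3(b)]{L}, but they are needed. For
$\nu=\delta_R$ with $R>1$ and $f(y)=\cos(\pi y/R)$, the left-hand side is $5$, and the
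right-hand side tends to $5$ as $R\to\infty$.
\end{rmk}

\subsection{Fractional smoothness}

\begin{thm}\label{th:H2}
Let $0<\alpha\le\theta<1$.
\begin{enumerate}[label=(\alph*)]
\item If $w_{2\alpha/\theta}<\infty$, then $f(X_1)\in\BB^\theta_\infty$ for every
$f\in C_b^\alpha$. Moreover,
\[
 \|f(X_1)\|_{\BB^\theta_\infty}\le\Big(1+\sqrt{1+4m_{2\alpha/\theta}}\Big)\|f\|_{C_b^\alpha}.
\]
\item Suppose \ref{A2} and let $2^{-\ell}\le b-a$. If
$g^{\alpha,\ell}(X_1)\in\BB^\theta_\infty$, then $w_{2\alpha/\theta}<\infty$.
\end{enumerate}
\end{thm}

We postpone (b) to Section~\ref{sec:sharp}. Part (a) follows from \eqref{eq:HU} and the next
lemma.

\begin{lem}\label{lem:average}
Let $0<\alpha\le\theta<1$ and $\xi=2\alpha/\theta$, and let $f$ be a bounded Borel function
satisfying \eqref{U}. If $w_\xi<\infty$, then $f(X_1)\in\BB^\theta_\infty$. Moreover,
\[
 \|f(X_1)\|_{\BB^\theta_\infty}\le H+\sqrt{\|f\|_\infty^2+(H\vee\osc f)^2m_\xi}.
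\]
\end{lem}

\begin{proof}
For $t\ge1$ we have $t^{-\theta}K(f(X_1),t)\le\|f\|_\infty$. For $t<1$ put
$r=t^{\theta/\alpha}$, so that $r^\alpha=t^\theta$ and $r^\xi=t^2$, and let
$f_r(y):=\frac1r\int_y^{y+r}f(u)\,\ud u$. An increment of $f_r$ can be written in two ways:
\begin{align*}
 f_r(y+x)-f_r(y)&=\frac1r\int_0^r\big(f(y+u+x)-f(y+u)\big)\,\ud u\\
 &=\frac1r\int_0^x\big(f(y+u+r)-f(y+u)\big)\,\ud u.
\end{align*}
Minkowski's inequality and \eqref{U} give $\|f(X_1)-f_r(X_1)\|_2\le Hr^\alpha=Ht^\theta$ and
\[
 \|f_r(X_1+x)-f_r(X_1)\|_2^2\le H^2\big(|x|^{2\alpha}\wedge x^2r^{2\alpha-2}\big)
 =H^2t^{2\theta}\psi(|x|/r),
\]
where $\psi(u):=u^{2\alpha}\wedge u^2$. We take $G=f_r(X_1)$ in the definition of $K$ and apply
\eqref{eq:normf}, using $\osc f_r\le\osc f$ for $|x|>1$. This yields
\[
 t^{-\theta}K(f(X_1),t)\le H+\sqrt{\|f\|_\infty^2+(\osc f)^2\nu(|x|>1)+H^2J(r)},
\]
where $J(r):=r^\xi\int_{\{|x|\le1\}}\psi(|x|/r)\,\nu(\ud x)$.

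Since $2\alpha<\xi\le2$, we have $\psi(u)\le u^\xi$, and hence
$J(r)\le\int_{\{|x|\le1\}}|x|^\xi\nu(\ud x)$. This proves the norm estimate. It also settles
the case $\xi=2$, because $m_2<\infty$. If $\xi<2$ and $w_\xi<\infty$, then $J$ is still
bounded, since
\[
 J(r)=r^\xi\int_0^\infty\psi'(u)\,\nu(ru<|x|\le1)\,\ud u
 \le w_\xi\int_0^\infty\frac{\psi'(u)}{u^\xi}\,\ud u
\]
and the last integral equals $2/(2-\xi)+2\alpha/(\xi-2\alpha)$.
\end{proof}

\section{Functions of bounded variation}

The space $NBV$ consists of the functions $f(x)=\sigma_f((-\infty,x])$, where $\sigma_f$ is a
finite signed measure, and has the norm $\|f\|_{BV}=|\sigma_f|(\RR)$. Both $\|f\|_\infty$ and
$\osc f$ are at most $\|f\|_{BV}$. In mean square, these functions behave like H\"older
functions of exponent $1/2$.

\begin{lem}\label{lem:BV}
Let $\alpha=1/2$.
\begin{enumerate}[label=(\alph*)]
\item Under \ref{A1}, every $f\in NBV$ satisfies \eqref{U} with
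$H=\sqrt{\|p_1\|_\infty}\,\|f\|_{BV}$.
\item Under \ref{A2}, the function $\one_{[\kappa,\infty)}$ satisfies \eqref{Low} for every
$\kappa\in(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I$ be the random interval with endpoints $X_1+y$ and $X_1+y+x$, open on the left and
closed on the right. Then
\[
 \EE[\sigma_f(I)^2]\le\|f\|_{BV}\int_\RR\PP(u\in I)\,|\sigma_f|(\ud u)
 \le\|f\|_{BV}^2\|p_1\|_\infty|x|.
\]
(b) The square of the left-hand side of \eqref{Low} is the probability that $X_1$ lies between
$\kappa-x$ and $\kappa$. It is at least $c|x|$ if $|x|\le(\kappa-a)\wedge(b-\kappa)$.
\end{proof}

\subsection{First order smoothness}

\begin{thm}\label{th:BV1}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose \ref{A1}. If $m_1<\infty$, then every $f\in NBV$ satisfies $f(X_1)\in\DD$, with
\[
 \|f(X_1)\|_{\DD}^2\le\big(1+(1\vee\|p_1\|_\infty)m_1\big)\|f\|_{BV}^2.
\]
\item Suppose \ref{A2} and let $\kappa\in(a,b)$. If $\one_{[\kappa,\infty)}(X_1)\in\DD$, then
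$m_1<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:BV} with \eqref{eq:firstU} and \eqref{eq:firstL}.
\end{proof}

\subsection{Fractional smoothness}

\begin{thm}\label{th:BV2}
Let $1/2\le\theta<1$.
\begin{enumerate}[label=(\alph*)]
\item Suppose \ref{A1}. If $w_{1/\theta}<\infty$, then $f(X_1)\in\BB^\theta_\infty$ for every
$f\in NBV$. Moreover,
\[
 \|f(X_1)\|_{\BB^\theta_\infty}\le
 \Big(\sqrt{\|p_1\|_\infty}+\sqrt{1+(1\vee\|p_1\|_\infty)m_{1/\theta}}\Big)\|f\|_{BV}.
\]
\item Suppose \ref{A2} and let $\kappa\in(a,b)$. If
$\one_{[\kappa,\infty)}(X_1)\in\BB^\theta_\infty$, then $w_{1/\theta}<\infty$.
\end{enumerate}
\end{thm}

Part (a) follows from Lemmas \ref{lem:average} and \ref{lem:BV}(a). Part (b) is proved in the
next section.

\section{Sharpness of the condition on the L\'evy measure}\label{sec:sharp}

Suppose that jumps with sizes in a set $B$ arrive at a large rate $\lambda$. One more such jump
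is hard to notice, so adding it is a bounded operation on $L_2(\PP)$ once an event of small
probability is removed. On the other hand, it changes an element $G$ of $\DD$ by at most
$\lambda^{-1/2}\|G\|_{\DD}$ in root mean square. Together, these two bounds give a lower
estimate for the $K$-functional.

\begin{lem}\label{lem:key}
Let $f$ be a bounded Borel function and $B\subseteq\RR$ a Borel set with
$\lambda:=\nu(B)\in[1,\infty)$. Then
\[
 \bigg(\frac1\lambda\int_B\|f(X_1+x)-f(X_1)\|_2^2\,\nu(\ud x)\bigg)^{1/2}
 \le3K\big(f(X_1),\lambda^{-1/2}\big)+\lambda^{-1/2}\osc f.
\]
\end{lem}

\begin{proof}
Put $F=f(X_1)$ and $A=(0,1]\times B$, so that $\mu(A)=\lambda$. Let $\|\cdot\|_*$ be the $L_2$
norm for the probability measure $\lambda^{-1}\mu\otimes\PP$ on $A\times\Omega$. We have to
estimate $\|DF\|_*$.

Let $E=\{N(A)\le2\lambda\}$. As $N(A)$ has mean and variance $\lambda$, Chebyshev's inequality
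gives $\PP(E^c)\le1/\lambda$. Since $|DF|\le\osc f$, it follows that
\begin{equation}\label{eq:bad}
 \|\one_{E^c}DF\|_*\le\lambda^{-1/2}\osc f.
\end{equation}
For any $U=u(N)\in L_2(\PP)$, formula \eqref{eq:mecke} with
$h(\chi)=u(\chi)^2\one_{\{\chi(A)\le2\lambda+1\}}$ gives
\[
 \frac1\lambda\int_A\EE\big[\one_E\,u(N+\delta_z)^2\big]\,\mu(\ud z)
 =\EE\Big[U^2\,\frac{N(A)}\lambda\,\one_{\{N(A)\le2\lambda+1\}}\Big]\le3\|U\|_2^2,
\]
and therefore
\begin{equation}\label{eq:good}
 \|\one_EDU\|_*\le(\sqrt3+1)\|U\|_2\le3\|U\|_2.
\end{equation}
Now let $G\in\DD$. By \eqref{eq:good}, \eqref{eq:norm} and \eqref{eq:bad},
\begin{align*}
 \|DF\|_*&\le\|\one_ED(F-G)\|_*+\|\one_EDG\|_*+\|\one_{E^c}DF\|_*\\
 &\le3\|F-G\|_2+\lambda^{-1/2}\|G\|_{\DD}+\lambda^{-1/2}\osc f.
\end{align*}
It remains to take the infimum over $G$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $\alpha,\theta\in(0,1)$ and $\xi=2\alpha/\theta$, and let $f$ be a bounded Borel function
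satisfying \eqref{Low}.
\begin{enumerate}[label=(\alph*)]
\item If $f(X_1)\in\BB^\theta_\infty$, then $w_\xi<\infty$.
\item If $f(X_1)\in\BB^\theta_q$ with $q<\infty$, then $r^\xi\nu(|x|>r)\to0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r\in(0,1]$ let $B=\{r<|x|\le\rho\}$ and $\lambda(r)=\nu(B)<\infty$. Since
$\nu(|x|>\rho)$ is finite, it is enough to show that $r^\xi\lambda(r)$ is bounded in case (a)
and tends to $0$ in case (b). If $\lambda(r)<1$, then $r^\xi\lambda(r)\le r^\xi$. Otherwise put
$t=\lambda(r)^{-1/2}\le1$. By \eqref{Low}, the left-hand side in Lemma~\ref{lem:key} is at
least $c_0r^\alpha$. Multiplying by $t^{-\theta}$, we get
\[
 c_0\big(r^\xi\lambda(r)\big)^{\theta/2}\le3t^{-\theta}K(f(X_1),t)+t^{1-\theta}\osc f.
\]
In case (a) the right-hand side is at most $3\|f(X_1)\|_{\BB^\theta_\infty}+\osc f$. In case
(b), as $r\to0$, either $\lambda(r)$ stays bounded and there is nothing to prove, or $t\to0$
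and the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:H2}(b) and \ref{th:BV2}(b)]
The function $g^{\alpha,\ell}$ satisfies \eqref{Low} by Lemma~\ref{lem:takagi}, and
$\one_{[\kappa,\infty)}$ satisfies it with $\alpha=1/2$ by Lemma~\ref{lem:BV}(b). Apply
Lemma~\ref{lem:necessary}(a).
\end{proof}

\begin{rmk}
Assumption \ref{A2} is needed only to single out one test function. Suppose that
$f(X_1)\in\BB^\theta_\infty$ for all $f\in\mathcal C$, where $\mathcal C=C_b^\alpha$, or
$\mathcal C=NBV$ and $\alpha=1/2$. By the closed graph theorem, $f\mapsto f(X_1)$ is bounded
from $\mathcal C$ to $\BB^\theta_\infty$. In the first case let $f_y=g^{\alpha,0}(\cdot+y)$ and
$I=[0,1]$. In the second let $f_y=\one_{[y,\infty)}$ and $I=[-R-1,R+1]$, where
$\PP(|X_1|\le R)\ge1/2$. In both cases $(f_y)_{y\in I}$ is bounded in $\mathcal C$, and
Fubini's theorem (with Lemma~\ref{lem:takagi} in the first case) gives
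\[
 \int_I\|f_y(X_1+x)-f_y(X_1)\|_2^2\,\ud y\ge\pi^{-4}|x|^{2\alpha}\qquad\text{for }|x|\le1/2.
\]
Apply Lemma~\ref{lem:key} to $f_y$ and $B=\{r<|x|\le1/2\}$, square, and integrate over $I$.
This gives $r^{2\alpha}\le C\nu(B)^{-\theta}$ whenever $\nu(B)\ge1$, with $C$ independent of
$r$. Thus $w_{2\alpha/\theta}<\infty$, whatever the law of $X_1$.
\end{rmk}

\subsection{Symmetric stable processes}

The results on stable jump processes in \cite[Theorems 13, 14 and 15(a)--(c)]{L} are now
special cases.

\begin{thm}
Let $X$ be symmetric and strictly stable of index $\beta\in(0,2)$, and let $\theta\in(0,1)$ and
$q\in[1,\infty)$. Let $f\in C_b^\alpha$ with $\alpha\in(0,1)$, or let $f\in NBV$ and
$\alpha=1/2$. Then
\begin{enumerate}[label=(\alph*)]
\item $f(X_1)\in\DD$ if $\beta<2\alpha$,
\item $f(X_1)\in\BB^\theta_q$ if $\beta<2\alpha/\theta$,
\item $f(X_1)\in\BB^\theta_\infty$ if $\beta\le2\alpha/\theta$.
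\end{enumerate}
For each of the functions $g^{\alpha,\ell}$ and $\one_{[\kappa,\infty)}$, $\kappa\in\RR$, these
conditions are also necessary.
\end{thm}

\begin{proof}
The law of $X_1$ has an integrable characteristic function and is a scale mixture of centered
normal laws \cite[Section 30]{Sato}. Its density is therefore bounded, continuous and strictly
positive, so \ref{A1} holds, and \ref{A2} holds on every interval $[a,b]$. Also, $\nu(|x|>r)$
is a positive multiple of $r^{-\beta}$. Hence $m_\xi<\infty$ exactly for $\xi>\beta$, and
$w_\xi<\infty$ exactly for $\xi\ge\beta$.

Part (a) follows from \eqref{eq:firstU}. If $\beta<2\alpha/\theta$, choose
$\theta'\in(\alpha\vee\theta,1)$ with $\beta\le2\alpha/\theta'$, and apply
Lemma~\ref{lem:average} with $\theta'$, followed by \eqref{eq:order}. If
$\beta=2\alpha/\theta$, then $\alpha<\theta$ and Lemma~\ref{lem:average} applies directly. This
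proves (b) and (c). Necessity follows from \eqref{eq:firstL} and Lemma~\ref{lem:necessary}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P.~C. Allaart and K.~Kawamura. The Takagi function: a survey.
\emph{Real Anal. Exchange} 37 (2011), 1--54.

\bibitem{BS} C.~Bennett and R.~Sharpley. \emph{Interpolation of Operators}. Academic Press,
1988.

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. Sample functions of stochastic processes with
stationary independent increments. \emph{J. Math. Mech.} 10 (1961), 493--516.

\bibitem{GGL} C.~Geiss, S.~Geiss and E.~Laukkarinen. A note on Malliavin fractional smoothness
for L\'evy processes and approximation. \emph{Potential Anal.} 39 (2013), 203--230.

\bibitem{GH} S.~Geiss and M.~Hujo. Interpolation and approximation in $L_2(\gamma)$.
\emph{J. Approx. Theory} 144 (2007), 213--232.

\bibitem{GN} S.~Geiss and T.-T. Nguyen. On Riemann--Liouville type operators, BMO, gradient
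estimates in the L\'evy--It\^o space, and approximation. arXiv:2009.00899.

\bibitem{Kh} A.~Khintchine. Sur la croissance locale des processus stochastiques homog\`enes
\`a accroissements ind\'ependants. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 3 (1939), 487--508.

\bibitem{Last} G.~Last. Stochastic analysis for Poisson processes. In G.~Peccati and
M.~Reitzner (eds.), \emph{Stochastic Analysis for Poisson Point Processes}, Springer, 2016.
Numbering as in arXiv:1405.4416.

\bibitem{LP} G.~Last and M.~D. Penrose. Poisson process Fock space representation, chaos
expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150 (2011),
663--690.

\bibitem{Lnote} E.~Laukkarinen. A note on Malliavin smoothness on the L\'evy space.
\emph{Electron. Commun. Probab.} 22 (2017), 1--12.

\bibitem{L} E.~Laukkarinen. Malliavin smoothness on the L\'evy space with H\"older continuous
or $BV$ functionals. \emph{Stochastic Process. Appl.} 130 (2020), 4766--4792. Statements and
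numbering as in arXiv:1806.04178, version dated October 22, 2019.

\bibitem{Mecke} J.~Mecke. Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen
Gruppen. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 9 (1967), 36--58.

\bibitem{Ng} T.-T. Nguyen. Approximation of stochastic integrals with jumps via weighted BMO
approach. arXiv:2009.02116.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\bibitem{SUV} J.~L. Sol\'e, F.~Utzet and J.~Vives. Canonical L\'evy process and Malliavin
calculus. \emph{Stochastic Process. Appl.} 117 (2007), 165--187.

\end{thebibliography}

\end{document}
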